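# Optimal Capacity of Noisy Unruh–DeWitt Quantum Channels at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unruh–DeWitt (UDW) gates carry a qubit through a quantum field with a quantum capacity $Q$ that approaches one at strong coupling. We determine how fast this approach can be under noise, optimizing over all gate sequences of total coupling $\Lambda$ and all receivers of the smeared field mode. The standard two-gate channel turns out to be exactly a Pauli channel. Its deficit $1-Q$ is of order $\Lambda^{-2}\ln\Lambda$, and strong cross-talk drives its capacity to zero. The optimal deficit is instead $\exp[-\Theta(\Lambda^2)]$ at every nonzero noise level, and we find the exact exponent in two limits. For strong cross-talk of variance $s^2$ it is $\Lambda^2/2s^2$, reached by a decoder built from Daubechies filters. For a hot mode with occupation $\bar n$ it is $2\Lambda^2/\bar n$. The thermal limit comes from an index obstruction, and it is reached by a new encoder whose exponent is four times the best that the standard encoder allows.

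## I. Introduction

Relativistic quantum information uses UDW detectors to describe how localized qubits exchange information through a field. Jonsson *et al.* [1] and Simidzija *et al.* [2] showed that noncommuting instantaneous couplings can transfer a qubit. The two-gate protocol of Ref. [2] has capacity tending to one as the coupling grows, and Kasprzak and Tjoa [3] extended it to curved spacetimes and quasifree states.

Aspling and Lawler [4] brought noise into this setting. They interpreted the coupling as the parameter of a bosonic dephasing channel and argued that the capacity still approaches one when a third detector adds cross-talk. Their numerical estimates also suggested that strong cross-talk can raise a lower bound on the capacity. That work studies one gate sequence, and leaves open what the best sequence can do with a given coupling.

The same gates are known as conditional displacements in qubit–oscillator control. There they are used for state transfer [5], and composite sequences of them improve the readout of cat and grid states [6,7]. Furches and Ortiz Marrero [8] recently bounded the total displacement needed to store many qubits at fixed error. For one qubit their bound stays finite as the error vanishes. We know of no earlier converse that fixes the rate at which the error can fall.

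Here we find that rate. We first solve the cross-talk channel of Ref. [4] exactly, which shows that the suggested gain is absent, and we give a decoder with exponentially small error. We then prove limits on every gate sequence and show that they are attained. The best capacity $Q^*$ obeys

$$
1-Q^*=e^{-(1+o(1))\Lambda^2/2s^2}\ \ \text{(strong cross-talk)},\qquad
1-Q^*=e^{-(2+o(1))\Lambda^2/\bar n}\ \ \text{(high temperature)}.
$$

Section V states the precise regimes, together with bounds valid at all noise levels.

## II. UDW Quantum Channels

### A. The Field Mode

Alice couples to a scalar field and its momentum, both smeared with one profile $F$. As in Refs. [2,4], Bob has access to the same pair of observables, propagated to his time. The field is in its vacuum or a thermal state, and we assume both observables have finite variance. We rescale them to $x$ and $p$ with

$$
[x,p]=i,\qquad \langle x^2\rangle=\langle p^2\rangle=\nu=\bar n+\tfrac12 .
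$$

Their symmetrized correlation vanishes, so this mode is in the thermal state

$$
\rho_\varphi=(1-e^{-\beta})e^{-\beta N},\qquad \beta=\ln(1+1/\bar n),
$$

where $N$ is its number operator. Even the field vacuum gives $\bar n>0$. There $4\nu^2=\langle\omega\rangle\langle\omega^{-1}\rangle>1$ by the Cauchy–Schwarz inequality, with frequencies weighted by $|\tilde F|^2$.

### B. Unruh–DeWitt Gates

A UDW gate is $e^{i\sigma(ux+vp)}$, where $\sigma$ is a Pauli operator along any axis. Its strength is $\sqrt{u^2+v^2}$. An encoder $U$ is a finite product of gates and free rotations of Alice's qubit, and its total coupling $\Lambda$ is the sum of the strengths.

Each gate displaces $(x,p)$ by a vector whose length is its strength. Hence $U$ enlarges the support of a wave function in $p$ by at most $\Lambda$, and

$$
\|U^\dagger xU-x\|\le\Lambda,\qquad \|U^\dagger pU-p\|\le\Lambda. \tag{1}
$$

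The encoder of Refs. [2,4] is

$$
U_2=e^{i\kappa\sigma_xp}\,e^{i\lambda\sigma_zx},\qquad \kappa\lambda=\pi/4 .\tag{2}
$$

It has $\Lambda=\lambda+\pi/4\lambda$, and the dephasing parameter of Ref. [4] is proportional to $\lambda^2$.

### C. The Noisy State Transfer Channel

#### 1. Adding Noise

Following Ref. [4], cross-talk applies $e^{i\xi x}$ to the mode, with $\xi$ a centered Gaussian of variance $s^2$. Bob then applies a decoder $\mathcal D$, which may be any channel from the mode to a finite-dimensional system:

$$
\Xi(\rho)=\mathcal D\Big(\mathbb E_\xi\; e^{i\xi x}\,\mathrm{Tr}_A\big[U(\rho\otimes\rho_\varphi)U^\dagger\big]\,e^{-i\xi x}\Big).
$$

Each channel use has a fresh mode. We write $V=\nu+s^2$ for the total noise in $p$. Let $Q^*(\Lambda)$ be the supremum of $Q(\Xi)$ over all decoders and all encoders of total coupling at most $\Lambda$.

#### 2. From Fidelity to Capacity

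When Bob's output is a qubit, let $\epsilon$ be the infidelity with which $\Xi$ transmits half of a Bell state $\Phi$. Let $\epsilon^*(\Lambda)$ be its infimum over encoders and decoders. With $H_2$ the binary entropy,

$$
\epsilon^*/5\;\le\;1-Q^*\;\le\;H_2(\epsilon^*)+\epsilon^*\log_23 .\tag{3}
$$

The right inequality is the hashing bound [9].

For the left one, $Q(\Xi)$ is at most half the entanglement-assisted capacity [10]. So some input $\rho$, with reference $R$ and channel environment $E$, satisfies $1-Q\ge a+b/2$, where $a=1-S(\rho)$ and $b=I(R{:}E)$. Relative entropy is at least $-\log_2$ of the squared fidelity. By Uhlmann's theorem, a purification of $\rho$ therefore has squared fidelity at least $2^{-a}$ with $\Phi$, and a recovery map restores that purification with squared fidelity at least $2^{-b}$.

The triangle inequality for the purified distance gives $\sqrt\epsilon\le2\sqrt{a\ln2}+\sqrt{b\ln2}$ for the recovered channel. Thus $\epsilon\le6\ln2\,(1-Q)$. This argument also applies to each fixed encoder.

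## III. UDW Channels as Filter Banks

### A. The Exact Channel

Let $|z\rangle$, $z=\pm1$, be the eigenstates of $\sigma_z$, and put $|w(\theta)\rangle=e^{i\theta\sigma_x}|{+y}\rangle$. Since $e^{iz\lambda x}$ shifts $p$ by $z\lambda$,

$$
U_2|z\rangle=c_z\,e^{iz\lambda x}\,|w(\kappa p)\rangle,\qquad c_+=1,\quad c_-=-i. \tag{4}
$$

Note that $w(\theta\pm\pi/2)$ is orthogonal to $w(\theta)$.

In Refs. [2,4], Bob prepares $|{+y}\rangle$ and applies $U_2^\dagger$. We let him first prepare a field-dependent qubit state $|b(\kappa p)\rangle$, where $b$ has period $\pi/2$. Define

$$
h(\theta)=\langle w(\theta)|b(\theta+\pi/4)\rangle .
$$

Then $|h(\theta)|^2+|h(\theta+\pi/2)|^2=1$, which is the defining condition of an orthogonal two-channel filter bank.

By Eq. (4), the operator on the mode that accompanies input $z$ and output $z'$ is

$$
K_{z'z}=c_{z'}^*c_z\,h(\kappa p)\,e^{i(z-z')\lambda x}\,e^{i\xi x}\,|w(\kappa p)\rangle_A .
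$$

The operator $K_{zz}=K_0$ does not depend on $z$. Moreover $K_0^\dagger K_{-z,z}=0$, because it contains the factor $\langle w(\kappa p)|w(\kappa p-z\pi/2)\rangle$. Finally $K_{-z,z}^\dagger K_{-z,z}=1-|h(\kappa(p+\xi))|^2$. Tracing out Alice and the mode gives

$$
\Xi(\rho)=(1-\epsilon)\rho+\epsilon(\sigma_+\rho\sigma_-+\sigma_-\rho\sigma_+)+r\,\sigma_+\rho\sigma_++r^*\sigma_-\rho\sigma_- ,
$$

where $|r|\le\epsilon$ by Cauchy–Schwarz, and

$$
\epsilon=\mathbb E\big[1-|h(\kappa y)|^2\big],\qquad y\sim\mathcal N(0,V). \tag{5}
$$

After a rotation about $z$, this is a Pauli channel with $X$ and $Y$ error probabilities $(\epsilon\pm|r|)/2$.

Hashing bounds its capacity from below. The channel is also a mixture of two dephasing channels, each with error probability $\epsilon$, and telling Bob which one acted gives a degradable channel [11]. Therefore

$$
1-H_2(\epsilon)-\epsilon\;\le\;Q(\Xi)\;\le\;1-H_2(\epsilon). \tag{6}
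$$

### B. The Two-Gate Channel

The original decoder has $b=|{+y}\rangle$ and $h=\cos\theta$, so

$$
\epsilon=\tfrac12\Big(1-e^{-\pi^2V/8\lambda^2}\Big). \tag{7}
$$

At fixed noise, Eq. (6) shows that $1-Q$ is of order $\lambda^{-2}\ln\lambda$. Both bounds in Eq. (6) decrease with $s$, and $Q\to0$ as $s\to\infty$ or $\lambda\to0$.

The gain suggested in Ref. [4] for strong cross-talk and weak coupling is therefore absent. In that calculation the noise moves the two branches to $z(\lambda+\xi)$. A cross-talk gate moves them to $z\lambda+\xi$, which leaves their separation unchanged.

### C. A Daubechies Decoder

We need the lattice factorization of filter banks [12], which also underlies quantum signal processing [13]. Suppose $v(\theta)=\sum_{k=0}^dv_ke^{i(2k-d)\theta}$ is a unit vector in $\mathbb C^2$ for all real $\theta$. Then $v_0\perp v_d$. Choose $\sigma$ with $\sigma v_d=v_d$ and $\sigma v_0=-v_0$. The vector $e^{-i\sigma\theta}v$ has the same form with $d-1$ in place of $d$. So $v$ can be prepared from a constant vector by $d$ gates $e^{i\sigma\theta}$.

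For $m=4M+1$, take the Daubechies filter [14]

$$
1-|h(\theta)|^2=\sum_{k>m/2}\binom mk\sin^{2k}\!\theta\,\cos^{2(m-k)}\!\theta .\tag{8}
$$

It satisfies the filter bank condition because $m$ is odd. By the Fejér–Riesz theorem, $h$ can be chosen with odd frequencies between $-m$ and $m$. Set

$$
b(\theta+\pi/4)=h(\theta)w(\theta)+h(\theta+\pi/2)w(\theta+\pi/2).
$$

This is a unit vector of period $\pi/2$, so its frequencies are multiples of four and at most $4M$ in size. Bob can thus prepare it with $2M$ gates $e^{2i\kappa\sigma p}$, and his total coupling is $\lambda+m\kappa$. The case $m=1$ is the original decoder.

For $|\theta|\le\pi/4$, the sum in Eq. (8) is at most $|\sin2\theta|^m\le e^{-m(\pi/2-2|\theta|)^2/2}$. Put $v=1/(4m\kappa^2)$. For all $y$ and all $t\ge0$,

$$
1-|h(\kappa y)|^2\le e^{-(\lambda-|y|)_+^2/2v}\le e^{t^2v/2-t\lambda+t|y|}.
$$

Now use $\mathbb Ee^{t|y|}\le2e^{t^2V/2}$ with $t=\lambda/(V+v)$. This gives

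$$
\epsilon\le2\exp\Big[-\frac{\lambda^2}{2(V+v)}\Big]. \tag{9}
$$

If Bob spends $m\kappa=c\lambda$ on the filter, then $v=1/\pi c$. Coupling proportional to Alice's already makes the error exponentially small, and $m\to\infty$ gives the exponent $\lambda^2/2V$.

At large noise no decoder does appreciably better with $U_2$. The state $\rho_\varphi$ is a squeezed state with $p$-variance $1/4\nu$, displaced in $p$ by a Gaussian of variance $\nu-1/4\nu$. By Eq. (4), for input $z$ Bob receives a fixed state displaced by a classical Gaussian of mean $z\lambda$ and variance $V-1/4\nu$. His error in guessing $z$ is at most $\epsilon$, so every decoder has

$$
\epsilon\ge\Pr\big[\mathcal N(0,V-1/4\nu)>\lambda\big]. \tag{10}
$$

## IV. Optimal UDW Channels Under Two Kinds of Noise

### A. Cross-Talk Noise

We now allow any encoder and decoder. The idea is that a state confined to $|p|\lesssim\Lambda$ must violate the Knill–Laflamme conditions [15] for some pair of shifts of size at most about $\Lambda$.

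Let $\Psi$ be the pure state obtained by encoding half of $\Phi$. It lives on the reference $R$, the mode, and a system $E$ that holds Alice's qubit and a purification of $\rho_\varphi$. Put

$$
a=\Lambda+\sqrt\nu,\qquad \Lambda'=\Lambda+2\sqrt{\nu\ln(16a)} .
$$

Equation (1) gives $\|x\Psi\|,\|p\Psi\|\le a$. Split $\Psi=\Psi_{\rm in}+\Psi_{\rm out}$ at $|p|=\Lambda'$. Since $U$ moves $p$ by at most $\Lambda$, the Gaussian tail of $\rho_\varphi$ gives $\|\Psi_{\rm out}\|\le1/16a$.

View $\Psi(x)$ as a vector in $RE$ and define

$$
M(x)=|\Psi(x)\rangle\langle\Psi(x)|,\qquad G(\eta)=\int e^{i\eta x}M(x)\,dx .
$$

For an operator $X$ on $RE$, write $X^\circ=X-\tfrac12\mathbb 1_R\otimes\mathrm{Tr}_RX$. This is an orthogonal projection for the Hilbert–Schmidt norm.

Since $M(x)$ has rank one, $\|M^\circ(x)\|_2^2\ge\frac12\|\Psi(x)\|^4$. By Chebyshev's inequality at least $3/4$ of the probability lies in $|x|\le2a$. Cauchy–Schwarz then gives

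$$
\int\|M^\circ\|_2^2\,dx\ge\frac{9}{128a}\ge\frac1{16a}.
$$

The inequality $\|f(x)\|^2\le\|f\|\,\|f'\|$ bounds $\|\Psi(x)\|$ and $\|\Psi_{\rm in}(x)\|$ by $\sqrt a$. So $M$ differs from $|\Psi_{\rm in}\rangle\langle\Psi_{\rm in}|$ by at most $2\sqrt a\,\|\Psi_{\rm out}\|\le1/(8\sqrt a)$ in $L^2$ norm. The Fourier transform of $|\Psi_{\rm in}\rangle\langle\Psi_{\rm in}|$ vanishes for $|\eta|>2\Lambda'$. Plancherel's theorem yields

$$
\frac1{2\pi}\int_{|\eta|\le2\Lambda'}\|G^\circ(\eta)\|_2^2\,d\eta\ge\frac1{16a}-\frac1{64a}=\frac3{64a}. \tag{11}
$$

Next let $Y$ be an isometry dilating Bob's decoder, and write

$$
Ye^{i\xi x}\Psi=\Phi\otimes\chi_\xi+e_\xi ,
$$

with $e_\xi$ orthogonal to $\Phi$ on $RB$. Then $\epsilon=\mathbb E\|e_\xi\|^2$.

The operator $G(2\xi)$ is the partial trace of $|Ye^{i\xi x}\Psi\rangle\langle Ye^{-i\xi x}\Psi|$ over Bob's systems. The term with $\Phi$ on both sides is proportional to $\mathbb 1_R$. The other terms have total trace norm at most $\|e_\xi\|+\|e_{-\xi}\|$, which therefore bounds $\|G^\circ(2\xi)\|_2$. Hence

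$$
\int_{|\eta|\le2\Lambda'}\|G^\circ\|_2^2\,d\eta\le8\int_{|\xi|\le\Lambda'}\|e_\xi\|^2d\xi\le8\sqrt{2\pi}\,s\,e^{\Lambda'^2/2s^2}\,\epsilon .
$$

Comparing with Eq. (11), we obtain

$$
\epsilon^*(\Lambda)\ge\frac{1}{70\,a\,s}\exp\Big[-\frac{\Lambda'^2}{2s^2}\Big]. \tag{12}
$$

### B. Thermal Noise

#### 1. A Topological Limit

Without cross-talk nothing disturbs the mode in transit, and Eq. (12) says nothing. The limit now comes from parity. The annihilation operator has a one-dimensional kernel, and this odd number prevents a large region of phase space from being split into two equal halves by bounded displacements.

Let Alice send $z=\pm1$ with equal probability, and let Bob measure $\sigma_z$ on his output. His error probability satisfies $p_e\le\epsilon$. Pulled back through the decoder and the cross-talk, his observable is an operator $Z$ on the mode with $\|Z\|\le1$. Put $Z'=U^\dagger ZU$ and $\Delta=Z'-\sigma_z$. From $\Delta^2\le2-\{Z',\sigma_z\}$ we get

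$$
\mathrm{Tr}\big[(\tfrac12\mathbb 1\otimes\rho_\varphi)\Delta^2\big]\le4p_e. \tag{13}
$$

Introduce auxiliary Pauli matrices $\gamma_1,\gamma_2,\Gamma$ and the Dirac operator

$$
D=x\gamma_1+p\gamma_2,\qquad D^2=2N+1-\Gamma .
$$

It anticommutes with $\Gamma$ and has compact resolvent. On the mode and the auxiliary spin its kernel is one-dimensional. Each gate changes $D$ by an operator whose norm is the gate's strength, so $D'=U^\dagger DU$ obeys $\|D'-D\|\le\Lambda$.

Let $\mu=\Lambda+1$, and let $P$ be the spectral projector onto $|D|<2\mu$. We claim that

$$
\|\Delta P\|\ge1/2\mu. \tag{14}
$$

Suppose not. Consider the following operators, which are spectral localizers in the sense of Loring and Schulz-Baldes [16]:

$$
\begin{aligned}
A_0&=D+\mu\Gamma\sigma_z, & A_1&=D+\mu\Gamma(\sigma_zP+P^\perp Z'P^\perp),\\
A_2&=D'+\mu\Gamma Z', & A_3&=D'+\mu\Gamma,\qquad A_4=D+\mu\Gamma .
\end{aligned}
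$$

Join them in cyclic order by straight segments. The spectral flow, which is the net number of eigenvalues crossing zero, is a homotopy invariant [17]. It vanishes around this loop, since the bounded self-adjoint perturbations of $D$ form a convex set. We now compute it on each segment.

- From $A_0$ to $A_1$, the operator commutes with $P$. On the range of $P$ its square is $D^2+\mu^2$. On the complement $|D|\ge2\mu$, while the perturbation has norm at most $\mu$. So all eigenvalues have modulus at least $\mu$.
- From $A_1$ to $A_2$, the change has norm at most $\Lambda+\mu\|\Delta P+P\Delta P^\perp\|<\Lambda+1=\mu$. No eigenvalue reaches zero.
- From $A_2$ to $A_3$, every operator has the form $U^\dagger(\mathbb 1_A\otimes X)U$. The spectrum is doubly degenerate, so the flow is even.
- From $A_3$ to $A_4$, the interpolation between $D'$ and $D$ anticommutes with $\Gamma$. The square is at least $\mu^2$, and there is no flow.
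- From $A_4$ to $A_0$, only the sector $\sigma_z=-1$ changes, as $D+\mu(1-2t)\Gamma$. Exactly one eigenvalue crosses zero, the one belonging to $\ker D$.

The total flow is odd. This contradiction proves Eq. (14).

The range of $P$ lies within $N<2\mu^2$, where $\rho_\varphi\ge e^{-2\beta\mu^2}/(\bar n+1)$. Equations (13) and (14) then give, for every $s$,

$$
\epsilon^*(\Lambda)\ge\frac{e^{-2\beta(\Lambda+1)^2}}{32(\bar n+1)(\Lambda+1)^2}. \tag{15}
$$

#### 2. Setting Up a Better Encoder

Equation (14) forces a failure within phase-space radius about $2\Lambda$, whereas $U_2$ fails at $|p|\approx\Lambda$. We now take $s=0$ and construct an encoder that works up to $|p|=p_0$, with $p_0$ arbitrarily close to $2\Lambda$.

Call momenta with $|p|\le p_0$ *occupied* and the rest *empty*. Call a unitary $U$ *exact* if there is an isometry $Y$ on the mode alone with

$$
YU|z\rangle|\psi\rangle=|z\rangle_B\otimes J|\psi\rangle
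$$

for all $\psi$ on occupied momenta, where $J$ does not depend on $z$.

A *block* takes two input states and two output states of the mode, each pair labeled by $\pm$, and swaps the label with the qubit:

$$
|z\rangle|{\rm in}_i\rangle\mapsto|i\rangle|{\rm out}_z\rangle .
$$

This is the kind of encoding used in modular subsystem codes [18]. A *wire* carries an empty input to an output without touching the qubit. Any direct sum of blocks and wires is exact, since Bob can extract the label.

We start from

$$
U_0=T^\dagger c(p)\,T,\qquad T=e^{i\lambda\sigma_zx/2},
$$

where $c=\sigma_x$ for $|p|<\lambda/2$ and for $3\lambda/2<|p|<5\lambda/2$, and $c=\mathbb 1$ elsewhere. It is a block on each pair $(p,p+\lambda)$ with

$$
p\in(-3\lambda,-2\lambda)\cup(-\lambda,0)\cup(\lambda,2\lambda).
$$

So it is exact for $|p|<2\lambda$. However, $c$ is discontinuous. We must replace its jumps by smooth transitions that remain exact.

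Let $\delta=\hat\delta\lambda$ with $\hat\delta$ small and fixed, and take $p_0=2\lambda-17\delta$. For $|u|\le\delta/4$, call the state of momentum $j\lambda+k\delta+u$ *leg $k$ of site $j$*, where $|j|\le3$ and $|k|\le16$. Sites $0,\pm1$ are occupied and the others are empty. We change $U_0$ only on these states, replacing it by a finite unitary matrix $U(u)$.

Write $[a,b\to c,d]$ for a block with input legs at sites $a,b$ and output legs at sites $c,d$. Write $[a\to c]$ for a wire, and abbreviate

$$
B_j=[j,j{+}1\to j,j{+}1],\qquad L_j=[j,j\to j,j],\qquad W_j=[j\to j].
$$

In $U_0$, the legs with $k\delta+u<0$ and those with $k\delta+u>0$ carry, respectively,

$$
B_{-2}+B_0+B_2+W_{-3}\qquad\text{and}\qquad B_{-3}+B_{-1}+B_1+W_3. \tag{16}
$$

As $u$ crosses its range, only leg $0$ changes pattern. We need a path of exact unitaries that makes this change and never moves amplitude by more than one site.

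#### 3. Changing the Pairing

Three kinds of analytic path have both properties. Each can also be run backward.

*Rearranging.* Take a set of blocks and wires in which every input is within one site of every output. We may permute all its outputs, and the inputs of its blocks, along one-parameter unitary groups that act on the mode alone. The span of the block inputs is preserved, and Bob can undo the output rotation. An example is $2B_j\Leftrightarrow L_j+L_{j+1}$.

*Dissolving.* A block $B_j$ or $L_j$ whose inputs are both empty may be deformed into two wires.

*Splitting.* This move is

$$
[0,0\to-1,1]+[-2\to-1]+[2\to1]\;\Rightarrow\;[-2,0\to-1,-1]+[0,2\to1,1].
$$

To realize it, apply a unitary $g_0\in U(4)$ to the qubit and the two legs at site $0$. Then carry one of those legs to each of the sites $\pm1$, and carry the empty legs from $\pm2$ to $\pm1$. Finally apply the same $g_1\in U(4)$ to the qubit and the two arriving legs at each of the sites $\pm1$.

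The left side of the move is $(g_0,g_1)=({\rm SWAP},\mathbb 1)$, and the right side is $(\mathbb 1,{\rm SWAP})$. First turn $g_1$ into SWAP. During this stage the logical qubit is the choice of side, which $g_1$ does not affect. Then turn $g_0$ into $\mathbb 1$. During this stage Alice's qubit ends in a fixed state, so Bob holds the whole four-dimensional input and can invert $g_0$. The path is exact throughout.

Now perform the following moves. Those marked $*$ are also performed in mirror image, $j\mapsto-j$. All except the splitting move are rearrangements.

$$
\begin{aligned}
B_0+L_0&\Rightarrow[0,0\to0,1]+[0,1\to0,0] &&*\\
[0,0\to0,1]+[0,0\to0,-1]&\Rightarrow[0,0\to-1,1]+L_0\\
L_1+W_2&\Rightarrow[1,1\to1,2]+[2\to1] &&*\\
&\text{the splitting move}\\
[0,2\to1,1]+L_1&\Rightarrow[0,1\to1,1]+[1,2\to1,1] &&*\\
[1,2\to1,1]+[1,1\to1,2]&\Rightarrow B_1+L_1 &&*\\
[0,1\to1,1]+[0,1\to0,0]&\Rightarrow L_0+L_1 &&*
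\end{aligned}
$$

These moves borrow and return $2L_{-1}+2L_0+2L_1$. Their net effect is

$$
B_{-1}+B_0+W_{-2}+W_2\Rightarrow B_{-2}+B_1+L_0. \tag{17}
$$

Start from the first pattern in Eq. (16) on leg $0$, and dissolve its $B_2$. Borrow $B_{-1}+W_{-2}$ and apply Eq. (17). This leaves $2B_{-2}+B_1+L_0+W_{-3}+W_3$. Next use

$$
2B_{-2}+L_0\Rightarrow L_{-2}+L_{-1}+L_0\Rightarrow2W_{-2}+2B_{-1}.
$$

Return $B_{-1}+W_{-2}$, and combine $W_{-3}+W_{-2}$ into $B_{-3}$. What remains is the second pattern in Eq. (16).

Everything borrowed can be made from the legs $1\le|k|\le5$, which supply five copies of each $B_j$. We use $4B_0$ and $4B_{-1}$ to make the $L_j$, one further $B_{-1}$, and one $B_{-3}$ to make $W_{-2}$. These conversions are undone at the end. Rearranging within blocks and permuting legs within each site then gives precisely $U_0(\delta/4)$.

We have obtained a piecewise analytic path $U(u)$. Only eleven legs per site take part, and they contribute rank at most $22$ to each off-diagonal matrix block $U_{j\pm1,j}$. The other legs contribute rank $11$. So these ranks never exceed $33$, which is half the dimension of the space $\mathcal H_j$ of qubit and legs at site $j$.

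#### 4. From the Path to UDW Gates

We first show that the path needs only the two strong gates $T$ and $T^\dagger$:

$$
U(u)=C_2(u)\,T^\dagger C_1(u)\,T\,C_0(u). \tag{18}
$$

Here $C_0$ and $C_2$ act within sites, and $C_1$ acts within the analogous clusters of legs at the midpoints $(j+\frac12)\lambda$. The argument adapts the standard partitioning of quantum walks [19].

The row spaces of $U_{j+1,j}$ and $U_{j-1,j}$ are orthogonal, because $(UU^\dagger)_{j+1,j-1}=0$. By the rank bound they lie in complementary $33$-dimensional subspaces $\mathcal H_j^+$ and $\mathcal H_j^-$.

The image of $\bigoplus_{i<j}\mathcal H_i\oplus\mathcal H_j^-$ under $U$ contains $\bigoplus_{i<j}\mathcal H_i$ and is contained in $\bigoplus_{i\le j}\mathcal H_i$. It therefore equals $\bigoplus_{i<j}\mathcal H_i\oplus\mathcal K_j^-$ for a $33$-dimensional subspace $\mathcal K_j^-\subset\mathcal H_j$. Let $\mathcal K_j^+$ be its orthogonal complement in $\mathcal H_j$. Then $U$ maps $\mathcal H_j^+\oplus\mathcal H_{j+1}^-$ onto $\mathcal K_j^+\oplus\mathcal K_{j+1}^-$.

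Choose $C_0$ to map $\mathcal H_j^\pm$ onto $\sigma_z=\pm1$, and $C_2$ to map $\sigma_z=\pm1$ onto $\mathcal K_j^\pm$. Absorb into $C_2$ the action on the two unpaired halves at the ends of the chain. What is left couples only $\sigma_z=+1$ at site $j$ with $\sigma_z=-1$ at site $j+1$. The gate $T$ brings exactly these states to a common midpoint, which proves Eq. (18).

On each analytic piece of the path, the row spaces extend analytically through the isolated points where their rank drops [20]. So the factors can be chosen analytic. For fixed $U$, the possible choices form a connected set, parametrized by Grassmannians and unitary groups. We may therefore pause the path to join the factorizations of consecutive pieces, and to match that of $U_0$ at both ends.

Fix $\tau>1$ and reparametrize so that all factors are of Gevrey class $\tau$ and constant near the ends. This class contains smooth cutoffs, and its periodic members have Fourier coefficients $O(e^{-c|k|^{1/\tau}})$ [21].

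The factors $C_0$ and $C_2$ are now loops in $U(66)$ based at $\mathbb 1$. The same holds for $C_1$ after we factor out a smoothed version of $c$, of the form $e^{i\pi g(p)(1-\sigma_x)/2}$. Each such loop is a finite product of factors

$$
e^{if(u)|v\rangle\langle v|},
$$

where $v$ is supported on at most two basis states, $f$ is Gevrey, and $f\in2\pi\mathbb Z$ near the ends. Indeed, one such factor removes the winding of the determinant. The remaining loop is contractible, so it is a product of loops close to $\mathbb 1$. Those factorize by the inverse function theorem, since these projectors span the Hermitian matrices.

A conditional shift of strength $O(\delta)$ brings two basis states with opposite $\sigma_z$ to the same momentum. If their $\sigma_z$ agree, we first flip the qubit on one of the two legs, with a gate of the same form as the smoothed $c$. These steps are undone afterward, so they have no effect outside the range of $u$. Each factor is thus conjugate to a Gevrey phase gate $\mathrm{diag}(1,e^{if(p)})$.

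Occupied inputs never leave $|p|\le4\lambda$, so we may cut off $f$ beyond that range. Set $\alpha(p+\delta)=\sum_{j\ge0}f(p-2j\delta)$. Then

$$
\mathrm{diag}(1,e^{if(p)})=e^{-i\sigma_z\alpha(p+\delta)}\,e^{-i\delta\sigma_zx}\,e^{i\sigma_z\alpha(p)}\,e^{i\delta\sigma_zx}.
$$

It remains to implement $e^{i\sigma_z\alpha(p)}$, where $\alpha$ is a fixed Gevrey function of $p/\lambda$. Cut $\alpha$ off and make it periodic with period $10\lambda$. Truncate the Fourier series of $e^{i\alpha}$ at degree $d$, and rescale it to have modulus at most one. Complete it to a unit vector by Fejér–Riesz and apply the factorization of Sec. III C.

The resulting $SU(2)$ matrix uses $2d$ gates of strength $\pi/10\lambda$. Its upper left entry is within $O(e^{-cd^{1/\tau}})$ of $e^{i\alpha}$, so its norm error is at most a constant times the square root of this. Accuracy $e^{-\ell}$ therefore costs coupling $O(\ell^\tau/\lambda)$.

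The number of factors does not depend on $\lambda$ or $\hat\delta$. Take $\ell=\lambda^2/\nu$. The empty momenta have total probability at most $e^{-p_0^2/2\nu}$, and $e^{-2\ell}$ is smaller still. With Bob applying $Y$ at each momentum offset, we obtain

$$
\Lambda\le(1+C\hat\delta)\lambda+O\!\big(\lambda^{2\tau-1}/\nu^{\tau}\big),\qquad
\epsilon=O\!\Big(e^{-(2-17\hat\delta)^2\lambda^2/2\nu}\Big). \tag{19}
$$

Here $C$ does not depend on $\hat\delta$, and the implied constants depend only on $\hat\delta$ and $\tau$.

## V. Summary and Results

Write $\mathcal E(\Lambda)=-\ln[1-Q^*(\Lambda)]$. Equation (3) converts the fidelity bounds into three statements about the optimal quantum capacity.

**Any fixed noise.** Equations (9), (12) and (15) give, as $\Lambda\to\infty$,

$$
\frac1{2\bar n+1+2s^2}\le\liminf\frac{\mathcal E}{\Lambda^2}\le\limsup\frac{\mathcal E}{\Lambda^2}\le\min\Big\{\frac1{2s^2},\;2\ln\Big(1+\frac1{\bar n}\Big)\Big\}.
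$$

So $1-Q^*=\exp[-\Theta(\Lambda^2)]$ whenever $\bar n>0$ or $s>0$. The two-gate channel achieves only $\Theta(\Lambda^{-2}\ln\Lambda)$.

**Strong cross-talk.** Let $s\to\infty$ with $\bar n=o(s^2)$ and $\Lambda^2/(s^2\ln\Lambda)\to\infty$. Then $V\sim s^2$ and $\Lambda'\sim\Lambda$, and the prefactors in Eqs. (9) and (12) are negligible. Hence

$$
\mathcal E\sim\frac{\Lambda^2}{2s^2}.
$$

The standard encoder with the Daubechies decoder attains this exponent.

**High temperature.** Let $s=0$ and $\bar n\to\infty$, with $\Lambda^2/(\bar n\ln\Lambda)\to\infty$ and $\Lambda\le\bar n^\gamma$ for any fixed $\gamma$. Choose $\tau>1$ with $\gamma(2\tau-2)<\tau$, so that the last term in the coupling in Eq. (19) is $o(\lambda)$. Letting $\hat\delta\to0$ and comparing with Eq. (15) gives

$$
\mathcal E\sim\frac{2\Lambda^2}{\bar n}.
$$

By Eq. (10), the standard encoder cannot exceed $(1+o(1))\Lambda^2/2\bar n$ with any decoder. The new encoder multiplies that exponent by four, and no gate sequence does better.

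These results concern one detector qubit and one smeared mode, and they do not cover dephasing in the number basis. The exact exponent at intermediate noise remains open. So does the least coupling Bob needs for the thermal encoder, whose decoder we left unrestricted.
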